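\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\e}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[The competitive Yamabe system]{Blow-up analysis and existence results for the competitive Yamabe system on arbitrary closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Geometric PDEs, Yamabe system, Blow-up analysis, Variational methods}
\subjclass[2020]{35J47, 35B33, 35B44, 58J05}

\begin{abstract}
We study two Yamabe equations with a competitive critical coupling on a closed manifold of positive Yamabe type. Without symmetry, solutions for all coupling constants were known only in dimension three and on non locally conformally flat manifolds of dimension at least nine.

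A blow-up analysis shows that, in the main missing cases, neither component can vanish below the energy of two bubbles. An improved Sobolev inequality for components with equal scales of concentration then leads to a min-max solution. It follows that the system is solvable on every such manifold, for every coupling constant, with the possible exception of one pair of exponents in dimension three.
\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to the competitive Yamabe system
\begin{equation}\label{eq}
Lu=u^{p-1}-\lambda\alpha\,u^{\alpha-1}v^{\beta},\qquad
Lv=v^{p-1}-\lambda\beta\,u^{\alpha}v^{\beta-1}
\end{equation}
on a closed connected Riemannian manifold $(M,g)$ of dimension $n\ge3$. Here $L=-\Delta_g+\frac{n-2}{4(n-1)}R_g$ is the conformal Laplacian, $p=\frac{2n}{n-2}$, $\lambda>0$, and $\alpha,\beta>1$ satisfy $\alpha+\beta=p$. We always assume that $L$ is coercive, that is, that $(M,g)$ has positive Yamabe type. A \emph{solution} is a pair of nonnegative $C^2$ functions, neither of which vanishes identically. Its \emph{energy} is $\|u\|^2+\|v\|^2$, where $\|u\|^2=\int_M uLu$.

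System \eqref{eq} is conformally invariant. For $n=4$ and $\alpha=\beta=2$ it is the Gross--Pitaevskii system of two condensates which repel each other. For $\lambda\to+\infty$ it is used to approximate optimal partitions for the Yamabe equation \cite{cpt}.

\medskip

The model for the existence question is the scalar equation $Lu=u^{p-1}$. By the work of Yamabe, Trudinger, Aubin and Schoen it has a positive solution on every such manifold, see \cite{lp}. It is natural to ask whether the same is true of \eqref{eq}. Two multiples of a scalar solution can solve \eqref{eq} only if $\lambda^p\alpha^\alpha\beta^\beta<1$, so they are of no help when the competition is strong. On the round sphere solutions are obtained by symmetry \cite{cp,cs}. On general manifolds the best result we know is due to Clapp, Pistoia and Tavares \cite[Theorem 1.1]{cpt}. They allow any number of components, and find a solution by minimization in two cases:
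\begin{itemize}
\item $n=3$, $(M,g)$ is not conformal to the round sphere, and $2<\alpha<4$;
\item $n\ge9$, $g$ is not locally conformally flat, and $\frac87<\alpha<\frac{10}7$ if $n=9$.
\end{itemize}
This leaves open the dimensions from four to eight, as well as the locally conformally flat manifolds of higher dimension. We settle these cases for two components.

The obstacle is that one component may approach a scalar solution while the other shrinks to a bubble. The geometry of $M$ lowers the energy of the bubble and the competition raises it. The competition prevails under the following assumption:
\begin{equation}\label{H}\tag{H}
\begin{gathered}
4\le n\le8,\qquad\text{or}\qquad n\ge4\text{ and $g$ is locally conformally flat},\\
\text{or}\qquad n=3\text{ and }\min\{\alpha,\beta\}<2.
\end{gathered}
\end{equation}
This defeats the usual test function argument, but it also prevents solutions from degenerating. We need this fact for the more general system
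\begin{equation}\label{pert}
Lu=u^{p-1}-\lambda_1u^{\alpha-1}v^{\beta}-t_1\frac{u^{q-1}}{|u|_q^q},\qquad
Lv=v^{p-1}-\lambda_2u^{\alpha}v^{\beta-1}-t_2\frac{v^{q-1}}{|v|_q^q},
\end{equation}
where $q=\frac{p+2}2$ and $|\cdot|_q$ is the $L^q$ norm. Let $S$ be the best Sobolev constant of $\R^n$, so that a bubble has energy $S^{n/2}$.

\begin{theorem}\label{th:blow}
Assume \eqref{H}. Let $(u_k,v_k)$ be solutions of \eqref{pert} with parameters $\lambda_{i,k}\to\bar\lambda_i>0$ and $0\le t_{i,k}\to0$. Suppose that
$$\limsup_k\big(\|u_k\|^2+\|v_k\|^2\big)<2S^{n/2}.$$
Then $\liminf_k\min\{|u_k|_q,|v_k|_q\}>0$.
\end{theorem}

For scalar equations it is known that a nontrivial weak limit can rule out blow-up in low dimensions: see \cite{dr} for positive solutions and \cite{pv,chp} for sign-changing ones. The new points here are the terms containing $t_i$, whose sign is essential, and the coupling, which may be sublinear and cannot be linearized.

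\medskip

We turn to the variational side. Two competing components also appear in mean field equations on surfaces. Building on \cite{mr,bjmr}, Jevnikar \cite{jev} describes the low energy configurations of an asymmetric sinh-Gordon equation by the topological join $M*M$. Its points are triples $(x_1,x_2,s)$ with $s\in[0,1]$, where $x_2$ is forgotten if $s=0$ and $x_1$ is forgotten if $s=1$. The parameter $s$ compares the \emph{scales} of concentration of the two components. An improved Moser--Trudinger inequality excludes the triples $(x,x,\frac12)$, and the resulting hole produces solutions on every surface.

We carry this idea over to \eqref{eq}, with two changes. First, the improved inequality now excludes the whole slice $s=\frac12$, whose complement is disconnected. Second, the energy is bounded from below, so there are no very low sublevels. Their place is taken by the sets where the product of the two scales is small. Theorem \ref{th:blow} yields a flow which decreases the energy and does not escape from these sets. It plays the role of Bahri's pseudo-gradients at infinity \cite{ba}, but it is constructed as a common direction of descent for two functionals, as in \cite{sm}. A mountain pass between two ends at infinity appears, for a different problem, in \cite{fmm}.

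\medskip

We first record the cases in which minimization works. Only $n=9$ with $\min\{\alpha,\beta\}\le\frac87$ is not contained in \cite{cpt,cs}.

\begin{theorem}\label{th:min}
System \eqref{eq} has a solution for every $\lambda>0$ in each of the following cases:
\begin{enumerate}
\item $(M,g)$ is conformal to the round sphere;
\item $n=3$ and $\min\{\alpha,\beta\}>2$;
\item $n\ge9$ and $g$ is not locally conformally flat.
\end{enumerate}
\end{theorem}

The core of the paper is the next result.

\begin{theorem}\label{th:minmax}
Assume \eqref{H}, and suppose that $(M,g)$ is not conformal to the round sphere. Then for every $\lambda>0$ system \eqref{eq} has a solution of energy less than $2S^{n/2}$. Moreover, the infimum of the energy over all solutions is attained.
\end{theorem}

Together, the two theorems give the following.

\begin{theorem}\label{th:main}
Let $(M,g)$ be any closed connected manifold of positive Yamabe type. If $n=3$, suppose that $\{\alpha,\beta\}\ne\{2,4\}$. Then \eqref{eq} has a solution for every $\lambda>0$. In particular, for $\alpha=\beta$ the system is solvable in every dimension $n\ge3$.
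\end{theorem}

\begin{rem}
For $n=3$ and $\{\alpha,\beta\}=\{2,4\}$ the geometry and the competition have the same order, and we leave this case open. Nor do we treat more than two components. If $\alpha\ge2$, then $u>0$ by the strong maximum principle, so in the cubic four-dimensional case both components are positive. For an exponent below $2$ we make no claim of strict positivity.
\end{rem}

Section \ref{sec:blow} contains the proof of Theorem \ref{th:blow}. In Section \ref{sec:min} we set up the variational problem and prove Theorem \ref{th:min}. Theorem \ref{th:minmax} is proved in Section \ref{sec:minmax}.

\bigskip
\begin{center}\textbf{Notation}\end{center}
\medskip

We write $d$ for the distance on $M$, $B_\rho(x)$ for its balls, $W$ for the Weyl tensor and $\langle\cdot,\cdot\rangle$ for the scalar product of $\|\cdot\|$. Integrals are over $M$ unless otherwise indicated. We set $f_\pm=\max\{\pm f,0\}$, $Q(f)=\|f\|^2/|f|_p^2$ and $Y_g=\inf Q>0$. The letters $C,c$ denote positive constants, independent of $k$ and $\delta$, which may change from line to line. Note that $\max\{2,\frac p2\}<q<p$.

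\section{Blow-up limits}\label{sec:blow}

We begin with some classical tools. Aubin's inequality \cite[Theorem 2.3]{lp} says that for every $\e>0$
$$(S-\e)|f|_p^2\le\|f\|^2+C_\e|f|_2^2\qquad\forall f\in H^1(M).$$

\begin{lem}\label{threshold}
Let $f_k\rightharpoonup0$ in $H^1(M)$, with $\|f_k\|^2\le|f_k|_p^p+o(1)$ and $\|f_k\|^2\to a$. Then $a=0$ or $a\ge S^{n/2}$.
\end{lem}

\begin{proof}
Since $|f_k|_2\to0$, Aubin's inequality gives $Sa^{2/p}\le a$.
\end{proof}

The Green function of $L$ satisfies $0<G(x,y)\le Cd(x,y)^{2-n}$. By Moser iteration there are $\e_0,\rho_0>0$ with the following property. If $0\le f\in H^1(M)$, $Lf\le f^{p-1}$ and $\rho\le\rho_0$, then
\begin{equation}\label{epsreg}
\int_{B_\rho(x)}f^p\le\e_0\quad\Longrightarrow\quad\sup_{B_{\rho/2}(x)}f\le C\rho^{-\frac{n-2}2}|f|_{L^p(B_\rho(x))}.
\end{equation}
In particular, nonnegative weak solutions of \eqref{eq} or \eqref{pert} are bounded, hence of class $C^2$.

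Let
$$U(y)=\Big(1+\frac{|y|^2}{n(n-2)}\Big)^{-\frac{n-2}2},\qquad U_\delta(y)=\delta^{-\frac{n-2}2}U(y/\delta).$$
Then $\int_{\R^n}|\nabla U|^2=\int_{\R^n}U^p=S^{n/2}$. By \cite{cgs}, $U$ is the only nonnegative entire solution of $-\Delta U=U^{p-1}$ with $U(0)=\max U=1$. By \cite{be}, the solutions in $D^{1,2}(\R^n)$ of
\begin{equation}\label{lin}
-\Delta\psi=(p-1)U^{p-2}\psi
\end{equation}
are spanned by $\partial_1U,\dots,\partial_nU$ and $\partial_\delta U_\delta|_{\delta=1}$. Hence such a solution is zero if $\psi(0)=0$ and $\nabla\psi(0)=0$.

We use conformal normal coordinates, see \cite[Theorem 5.1]{lp} and \cite{epv}. There are $r_0>0$ and positive functions $\Lambda_\xi$, $\xi\in M$, with $\log\Lambda_\xi$ uniformly bounded in each $C^j$ norm, such that $\Lambda_\xi(\xi)=1$, $\nabla\Lambda_\xi(\xi)=0$ and the following holds. In the normal coordinates $y$ of $g_\xi=\Lambda_\xi^{p-2}g$ at $\xi$, for $|y|\le2r_0$,
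\begin{equation}\label{cnc}
\det g_\xi=1+O(|y|^{n+4}),\qquad R_{g_\xi}=O(|y|^2),\qquad \Delta R_{g_\xi}(\xi)=-\tfrac16|W(\xi)|^2.
\end{equation}
If $g$ is locally conformally flat, we take $g_\xi$ flat for $|y|\le2r_0$; the conditions on $\Lambda_\xi$ at $\xi$ are then met by means of a M\"obius transformation.

Let $r$ be a fixed smooth nondecreasing function of $|y|$, equal to $|y|$ for $|y|\le r_0$ and extended as a constant outside $\{|y|\le2r_0\}$. Thus $r$ is comparable to $d(\xi,\cdot)$ on $M$. Define
$$V=\Lambda_\xi U_\delta(r),\qquad Z=\delta\,\partial_\delta V=\frac{n-2}2\,\frac{r^2-n(n-2)\delta^2}{r^2+n(n-2)\delta^2}\,V,\qquad E=LV-V^{p-1}.$$
Let $\Theta$ be the indicator function of $\{r\ge r_0\}$ in the locally conformally flat case, and $\Theta=r^2$ otherwise. Conformal covariance, \eqref{cnc} and the expression of the Laplacian on radial functions give
\begin{equation}\label{err}
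|E|+|LZ-(p-1)V^{p-2}Z|\le C\Theta V.
\end{equation}
Set
$$\eta=\delta^{n/2}+\delta^{n-2}.$$
Under \eqref{H} we have
\begin{equation}\label{geo}
\int\Theta V^2\le C\eta,\qquad\Big|\int V^{p-1}Z\Big|\le C\delta^n.
\end{equation}
Indeed, the first integral is $O(\delta^{n-2})$ if $n\le5$ or $g$ is locally conformally flat. Otherwise it is $O(\delta^4|\log\delta|)$ for $n=6$ and $O(\delta^4)$ for $n=7,8$. The second bound follows from \eqref{cnc}, because $\int_{\R^n}U_\delta^p$ does not depend on $\delta$.

\medskip

From now until the end of the section we suppose that Theorem \ref{th:blow} is false. The assumptions are symmetric in $(u,\alpha)$ and $(v,\beta)$, so we may assume $|u_k|_q\to0$. We pass to subsequences freely and drop the index $k$. Set
$$A_1=\lambda_1u^{\alpha-1}v^\beta,\qquad A_2=t_1\frac{u^{q-1}}{|u|_q^q},\qquad A=A_1+A_2,\qquad F=\lambda_2u^\alpha v^{\beta-1}.$$
Let $\xi$ be a maximum point of $u$ and define $\delta$ by $u(\xi)=\delta^{-\frac{n-2}2}$. For a function $f$ on $M$ let $\hat f(y)=\delta^{\frac{n-2}2}f(\delta y)$, in the coordinates above. The first result describes the profile of the two components; the pointwise bound is of the type found in \cite{dhr}.

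\begin{pro}\label{profile}
We have $\delta\to0$, and there is $c_0>0$ such that:
\begin{enumerate}
\item $2c_0-L^{-1}F\le v\le C$, and $\int_{\{r\le\rho\}}F\le C\rho^{n-2}$ for every $\rho>0$;
\item $\hat u\to U$ in $C^1_{loc}(\R^n)$, and $0\le\delta^2\hat A\le C\big(\delta^{\beta\frac{n-2}2}+t_1\big)$;
\item $u\le CV$ on $M$;
\item for each $R>0$, if $k$ is large then $v\ge c_0$ on $\{r\ge\sqrt\delta/R\}$.
\end{enumerate}
\end{pro}

\begin{proof}
Both components satisfy $Lf\le f^{p-1}$, so $c\le\|f\|^2\le|f|_p^p$. Since $|u|_q\to0$, it follows that $\delta\to0$, and Lemma \ref{threshold} gives $\lim\|u\|^2\ge S^{n/2}$. Hence $\lim\|v\|^2<S^{n/2}$.

\medskip
\noindent\textbf{Proof of (1).} Let $v\rightharpoonup v_0$ and $f=(v-v_0)_+$, so that $f\rightharpoonup0$. Then
$$\|f\|^2+o(1)=\langle v,f\rangle\le\int(v_0+f)^{p-1}f=|f|_p^p+o(1).$$
The first equality also shows that $\lim\|f\|\le\lim\|v\|$. By Lemma \ref{threshold}, $f\to0$ in $H^1$. Thus $v^p$ is equi-integrable, and $v\le C$ by \eqref{epsreg}. Consequently $v\to v_0$ in every $L^s$ with $s<\infty$, and $v_0\ne0$. Therefore
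$$v+L^{-1}F=L^{-1}\big(v^{p-1}-t_2v^{q-1}/|v|_q^q\big)\to L^{-1}v_0^{p-1}>0$$
uniformly, which gives the lower bound for $v$. Finally, let $\chi$ be a cut-off at scale $\rho$, equal to $1$ on $\{r\le\rho\}$. The second equation gives
$$\int\chi F\le\int\chi v^{p-1}-\int vL\chi\le C\rho^{n-2}.$$

\medskip
\noindent\textbf{Proof of (2).} We have $0\le\hat u\le1=\hat u(0)$ and $\hat L\hat u=\hat u^{p-1}-\delta^2\hat A$, where the coefficients of $\hat L$ converge locally to those of $-\Delta$. Since $\hat L\hat u\le\hat u$, the local maximum principle gives $\int_{|y|\le1}\hat u^q\ge c$. In other words,
$$|u|_q^q\ge c\,\delta^\kappa,\qquad\kappa=n-\tfrac{n-2}2\,q>0.$$
Hence $\delta^2\hat A_2=t_1\delta^\kappa|u|_q^{-q}\hat u^{q-1}\le Ct_1$. Also $\delta^2\hat A_1\le C\delta^{\beta\frac{n-2}2}$, because $v\le C$. Elliptic estimates and the classification of $U$ give (2).

\medskip
\noindent\textbf{Proof of (3).} We have $\int Au\le C\int u^\alpha+t_1\to0$, so $\lim|u|_p^p=\lim\|u\|^2<2S^{n/2}$. Choose $R_k\to\infty$ so slowly that $R_k\delta\to0$ and that the integrals of $u^p$ over $\{r\le R_k\delta\}$ and over $\{r\le2R_k\delta\}$ both tend to $S^{n/2}$. Let $\chi$ be a cut-off equal to $0$ on the first set and to $1$ outside the second one, with $|\nabla\chi|_n\le C$. By H\"older's inequality on the annulus,
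$$\|\chi u\|^2=\int\chi^2uLu+\int|\nabla\chi|^2u^2\le|\chi u|_p^p+o(1).$$
The right-hand side has limit less than $S^{n/2}$, so $\chi u\to0$ by Lemma \ref{threshold}. Thus $|u|_p^p\to S^{n/2}$. By (2) and \eqref{epsreg}, for each $\e>0$ there is $R\ge1$ such that, for large $k$,
\begin{equation}\label{weak}
u^{p-2}\le\e r^{-2}\qquad\text{on }\{r\ge R\delta\}.
\end{equation}

Put $\omega_a=(1+r/\delta)^{-a}$. We use the standard convolution estimate
$$L^{-1}\omega_a\le C_a\delta^2\omega_{\min\{a,n\}-2}\qquad(a>2,\ a\ne n).$$
The function $\tilde u=\delta^{\frac{n-2}2}u$ satisfies $\tilde u\le1$ and $\tilde u\le\delta^{-2}L^{-1}\tilde u^{p-1}$. Fix $\gamma\in(\frac n{p-1},n-2)$ and let $K=\max\tilde u/\omega_\gamma$. By \eqref{weak}, $\tilde u^{p-1}\le(C_R+4\e K)\omega_{\gamma+2}$. Hence $K\le C(C_R+4\e K)$, and a small $\e$ gives $K\le C$. Now $\tilde u^{p-1}\le C\omega_{\gamma(p-1)}$ with $\gamma(p-1)>n$. Therefore $\tilde u\le C\omega_{n-2}$, which is (3).

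\medskip
\noindent\textbf{Proof of (4).} Let $0<\e<\frac1{2R}$ and split $F$ along $\{r=\e\sqrt\delta\}$. By (1), the inner part contributes at most $C(\e R)^{n-2}$ to $L^{-1}F$ on $\{r\ge\sqrt\delta/R\}$. By (3), the outer part is bounded by a constant depending on $\e$, and it tends to $0$ in $L^1$. So it tends to $0$ in $L^n$, and its potential tends to $0$ uniformly. Taking $\e$ small, we conclude by (1).
\end{proof}

We measure the competition and the distance from the bubble by
$$m=\int AV,\qquad\phi=u-V,\qquad N^2=\int V^{p-2}\phi^2.$$
Note that $|\phi|\le CV$, $\phi(\xi)=0$ and $\nabla\phi(\xi)=0$. Since $U^q$ is integrable and $\int_{\R^n}U_\delta^q=\delta^\kappa\int_{\R^n}U^q$, Proposition \ref{profile} and dominated convergence give
\begin{equation}\label{tterm}
\int A_2V=t_1\big(1+o(1)\big),\qquad\int A_2Z=t_1\Big(\frac\kappa q+o(1)\Big).
\end{equation}
In particular $t_1\le Cm$.

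\begin{pro}\label{error}
We have $N^2=o(m+\eta)$ and $\|\phi\|^2\le C(m+\eta)$.
\end{pro}

\begin{proof}
The function $\phi$ solves
$$L\phi=b\phi-A-E,\qquad b=(p-1)\int_0^1(V+\theta\phi)^{p-2}d\theta\le CV^{p-2}.$$
Multiplying by $\phi$ and using $|\phi|\le CV$, \eqref{err} and \eqref{geo}, we get $\|\phi\|^2\le C(N^2+m+\eta)$. So it is enough to prove the first claim.

Suppose that $N^2\ge c(m+\eta)$ along a subsequence. Then $\psi=\phi/N$ is bounded in $H^1(M)$. Since $\beta>1$, Proposition \ref{profile}(2) gives
$$\delta^2\hat A/N\le C\big(\delta^{(\beta-1)\frac{n-2}2}+\sqrt{t_1}\big)\to0.$$
On compact sets, $\delta^2\hat E/N$ vanishes in the locally conformally flat case. Otherwise $n\le8$ and it is $O(\delta^{4-n/4})$. Moreover $\delta^2b(\delta y)\to(p-1)U^{p-2}$ locally uniformly. Hence $\hat\psi$ converges in $C^1_{loc}$ to a solution of \eqref{lin} in $D^{1,2}(\R^n)$. The limit vanishes at the origin together with its gradient, so it is zero. For every $R$ we then have
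$$1=\int V^{p-2}\psi^2\le o(1)+\Big(\int_{\{r\ge R\delta\}}V^p\Big)^{2/n}|\psi|_p^2\le o(1)+CR^{-2},$$
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:blow}]
We show first that $m=O(\eta)$, and then that this is impossible.

\medskip
\noindent\textbf{Upper bound.} Multiply the first equation of \eqref{pert} by $Z$. By \eqref{err}, \eqref{geo} and $u\le CV$,
$$\int AZ=\int\big[u^{p-1}-V^{p-1}-(p-1)V^{p-2}\phi\big]Z-(p-2)\int V^{p-1}Z+O(\eta).$$
Since $0\le u/V\le C$, the bracket is $O(V^{p-3}\phi^2)$. Also $|Z|\le CV$. Proposition \ref{error} then gives
\begin{equation}\label{upper}
\int AZ\le CN^2+C\eta\le o(m)+C\eta.
\end{equation}
On $\{r\ge2n\delta\}$ we have $Z\ge cV$. On $\{r\le2n\delta\}$ we have $V\le Cu$, so that $A_1V\le CF$ there. By Proposition \ref{profile}(1),
$$\int A_1Z\ge c\int A_1V-C\int_{\{r\le2n\delta\}}F\ge c\int A_1V-C\delta^{n-2}.$$
Together with \eqref{tterm} and $t_1\ge0$, this yields $\int AZ\ge cm-C\eta$. Comparing with \eqref{upper} and using Proposition \ref{error} again, we obtain
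\begin{equation}\label{small}
m\le C\eta,\qquad\|\phi\|^2\le C\eta.
\end{equation}

\medskip
\noindent\textbf{Lower bound for $n\ge4$.} Here $\eta\le2\delta^{n/2}$. Fix $R>1$ and use the variable $z=y/\sqrt\delta$ on the annulus $\{1/R\le|z|\le R\}$. There $V$ converges uniformly to $a|z|^{2-n}$, where $a=(n(n-2))^{\frac{n-2}2}$. By \eqref{small}, $\delta^{-n/2}\int|\phi|^p\le C\delta^{n(p-2)/4}\to0$, so $u$ has the same limit in $L^p(dz)$. By Proposition \ref{profile}(4), $v\ge c_0$ on the annulus. Therefore
$$\liminf_k\delta^{-n/2}m\ge\bar\lambda_1c_0^\beta a^\alpha\int_{1/R\le|z|\le R}|z|^{-\alpha(n-2)}dz.$$
No power of $|z|$ is integrable on $\R^n$. So the right-hand side is unbounded as $R\to\infty$, against \eqref{small}.

\medskip
\noindent\textbf{Lower bound for $n=3$.} Here $\eta\le2\delta$, and by \eqref{H} either $\alpha<2$ or $\alpha>4$. Let $\delta\le\rho\to0$ and $\Omega_\rho=\{\rho\le r\le2\rho\}$. On $\Omega_\rho$ the function $V$ is comparable to $\sqrt\delta/\rho$. By \eqref{small}, the subset of $\Omega_\rho$ where $|\phi|>V/2$ has measure $O(\rho^6)=o(\rho^3)$. Hence, if $v\ge c_0$ on at least half of $\Omega_\rho$, then
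\begin{equation}\label{three}
m\ge c\,\delta^{\alpha/2}\rho^{3-\alpha}.
\end{equation}
If $\alpha<2$, Proposition \ref{profile}(4) allows us to take $\rho=1/|\log\delta|$. Then $m/\delta\to\infty$, against \eqref{small}.

If $\alpha>4$, let $\rho_*=\delta^{\alpha/(2\alpha-4)}$, so that $\rho_*/\delta\to\infty$. By parts (1) and (3) of Proposition \ref{profile},
$$\int F\le C\rho_*+C\int_{\{r\ge\rho_*\}}V^\alpha\le C\rho_*.$$
So the average of $L^{-1}F$ over $\Omega_\rho$ is at most $C\rho_*/\rho$. Take $\rho=R\rho_*$ with $R$ large and fixed. Then $v\ge c_0$ on at least half of $\Omega_\rho$, by (1) and Chebyshev's inequality. Now \eqref{three} gives $m\ge c\rho_*$, again against \eqref{small}.
\end{proof}

\section{Existence results in the minimizing case}\label{sec:min}

On $H^1(M)\times H^1(M)$ consider the $C^1$ functional
$$J(u,v)=\frac12\big(\|u\|^2+\|v\|^2\big)-\frac1p\int\big(u_+^p+v_+^p\big)+\lambda\int u_+^\alpha v_+^\beta.$$
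Testing with $u_-$ and $v_-$ shows that its critical points are nonnegative. Those with two nonzero components are the solutions of \eqref{eq}.

Following \cite{cs,cpt}, we reduce $J$ to the product $\T$ of two unit spheres of $H^1(M)$. For $w=(w_1,w_2)\in\T$ let
$$\Psi(w)=\sup_{\theta_1,\theta_2\ge0}J(\theta_1w_1,\theta_2w_2),\qquad I(w)=\lambda\int(w_1)_+^\alpha(w_2)_+^\beta,$$
and set $\U=\{w\in\T:\Psi(w)<\infty\}$.

\begin{lem}\label{nehari}
The set $\U$ is open, $\Psi\in C^1(\U)$, and the sets $\{\Psi\le b\}$, $b\in\R$, are closed in $\T$. For $w\in\U$ the supremum is attained at a unique pair $(u,v)=\mathfrak m(w)=(\theta_1w_1,\theta_2w_2)$, and the following hold.
\begin{enumerate}
\item $J'(u,v)$ vanishes on $(u,0)$ and $(0,v)$, and $d\Psi(w)[h]=J'(u,v)[(\theta_1h_1,\theta_2h_2)]$.
\item $n\Psi(w)=\|u\|^2+\|v\|^2$ and $Y_g^{n/2}\le\|u\|^2\le|u_+|_p^p$. The same inequalities hold for $v$.
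\end{enumerate}
Moreover, if $w\in\T$, $w_i\ge0$, $Q(w_i)\le2S$ and $I(w)$ is small enough, then
\begin{equation}\label{expand}
n\Psi(w)\le Q(w_1)^{n/2}+Q(w_2)^{n/2}+CI(w).
\end{equation}
\end{lem}

\begin{proof}
As a supremum of continuous functions, $\Psi$ is lower semicontinuous. Let $a_i=\int(w_i)_+^p$. In the variables $x_i=\theta_i^p$, the function to be maximized is
$$\tfrac12\big(x_1^{2/p}+x_2^{2/p}\big)+H(x),\qquad H(x)=I\,x_1^{\alpha/p}x_2^{\beta/p}-\tfrac1p(a_1x_1+a_2x_2).$$
The function $H$ is concave and homogeneous of degree one. So the supremum is finite exactly when $H<0$ on $[0,\infty)^2\setminus\{0\}$, and this is an open condition on $(a_1,a_2,I)$. In that case the maximum is attained. It does not lie on the axes, because $x_i^{2/p}$ has infinite slope at $0$. It is unique and nondegenerate by strict concavity. By the implicit function theorem, the maximum point and the maximum value are $C^1$ functions of $(a_1,a_2,I)$. This gives (1).

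From (1) we get $\|u\|^2=|u_+|_p^p-\lambda\alpha\int u_+^\alpha v_+^\beta$ and the analogous identity for $v$. These identities and the definition of $Y_g$ imply (2). Finally, for $I=0$ and $w_i\ge0$ the maximum value is $\frac1n\sum Q(w_i)^{n/2}$, and \eqref{expand} follows from the $C^1$ dependence on $I$.
\end{proof}

We shall use the test functions of Aubin and Schoen, in the form given in \cite{lp,epv} and \cite[Section 3]{cpt}.

\begin{lem}[Aubin, Schoen]\label{test}
Suppose that $(M,g)$ is not conformal to the round sphere. Let $x\in M$ be arbitrary if $n\le5$ or $g$ is locally conformally flat; otherwise let $W(x)\ne0$. Then for small $\delta>0$ there are functions $\varphi_{\delta,x}\in H^1(M)$, continuous in $\delta$, such that
$$\|\varphi_{\delta,x}\|=1,\qquad0\le\varphi_{\delta,x}\le C\Big(\frac\delta{\delta^2+d(x,\cdot)^2}\Big)^{\frac{n-2}2},\qquad Q(\varphi_{\delta,x})\le S-c\,\delta^{n-2}.$$
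\end{lem}

In the first case the last inequality rests on the positive mass theorem. If $0<\gamma<\min\{\alpha,\beta\}$, then $\gamma<\frac p2$ and $\alpha,\beta\in(\gamma,p-\gamma)$. The pointwise bound therefore gives
\begin{equation}\label{powers}
\int\big(\varphi_{\delta,x}^\alpha+\varphi_{\delta,x}^\beta\big)\le2\int\big(\varphi_{\delta,x}^\gamma+\varphi_{\delta,x}^{p-\gamma}\big)\le C\delta^{\gamma\frac{n-2}2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:min}]
By Ekeland's principle and Lemma \ref{nehari}, there is a minimizing sequence $w_k$ for $\Psi$ such that $(u_k,v_k)=\mathfrak m(w_k)$ is bounded and $J'(u_k,v_k)\to0$. Its weak limit $(u,v)$ is a critical point of $J$. We must show that $u,v\ne0$.

In case (1) we may assume that $g$ is round. As in \cite{cp,cs}, we run the argument among functions invariant under $O(2)\times O(n-1)$. This class contains pairs with disjoint supports, and it embeds compactly in $L^p$ by \cite{ding}. So $u,v\ne0$ by Lemma \ref{nehari}(2).

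In the other cases we use the criterion of \cite{cpt}. If $u=0$, then Lemma \ref{threshold}, applied to $(u_k)_+$, gives $\lim\|u_k\|^2\ge S^{n/2}$, while $\|v_k\|^2\ge Y_g^{n/2}$. The same holds with $u$ and $v$ exchanged. So it suffices to show that
\begin{equation}\label{strict}
n\inf\Psi<S^{n/2}+Y_g^{n/2}.
\end{equation}
We may assume that $\alpha\le\beta$ and that $(M,g)$ is not conformal to the round sphere. Let $w_2$ be a positive minimizer of $Q$ with $\|w_2\|=1$.

In case (2) take $w_1=\varphi_{\delta,x}$. By \eqref{powers} with $\gamma>2$ we have $I(w)=o(\delta)$, and \eqref{strict} follows from \eqref{expand}.

In case (3) choose $\xi$ with $W(\xi)\ne0$ and let $\rho=\delta^{2/5}$. Let $\chi$ be a cut-off equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $f=\chi(r/\rho)U_\delta(r)$ and $w_1=\Lambda_\xi f/\|\Lambda_\xi f\|$. By \eqref{cnc}, the integrals of $|\nabla f|^2$ and of $f^p$ in the metric $g_\xi$ both equal
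$$S^{n/2}+O\big((\delta/\rho)^{n-2}+\rho^{n+4}\big)=S^{n/2}+o(\delta^4),$$
since $n\ge9$. Moreover,
$$\int R_{g_\xi}f^2\,dV_{g_\xi}=-\frac{|W(\xi)|^2}{12n}\,\delta^4\int_{\R^n}|y|^2U^2+o(\delta^4).$$
Hence $Q(w_1)\le S-c\delta^4$. On the other hand $1<\alpha\le\frac p2$, so
$$I(w)\le C\int_{|y|\le2\rho}\big(U_\delta+U_\delta^{p/2}\big)\le C\big(\delta^{\frac{n-2}2}\rho^2+\delta^{n/2}|\log\delta|\big)=o(\delta^4).$$
Again \eqref{strict} follows from \eqref{expand}.
\end{proof}

\section{Existence result in the min-max case}\label{sec:minmax}

Throughout this section the assumptions of Theorem \ref{th:minmax} are in force.

\subsection{Improved Sobolev inequality}

For $f_+\ne0$ we define the scale of concentration
$$\sigma(f)=\frac{|f_+|_q}{|f_+|_p}.$$
It is homogeneous of degree zero, and it is bounded above by H\"older's inequality. For a bubble it is of order $\delta^{\kappa/q}$. On $\U$ we consider the $C^1$ functions
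$$P(w)=\log\sigma(w_1)+\log\sigma(w_2),\qquad s(w)=\frac{\sigma(w_2)}{\sigma(w_1)+\sigma(w_2)}.$$
The first one is very negative when some component is concentrated. The second one is the join parameter.

Concentration of one component only forces $n\Psi\ge S^{n/2}+Y_g^{n/2}-o(1)$. When the two scales agree, the bound improves.

\begin{pro}\label{improved}
For every $b<\frac2nS^{n/2}$ there is $K_0$ such that
$$\Psi(w)\le b\quad\text{and}\quad P(w)\le-K_0\qquad\Longrightarrow\qquad s(w)\ne\tfrac12.$$
\end{pro}

\begin{proof}
Otherwise there are $w_k$ with $\Psi(w_k)\le b$ whose two scales both tend to $0$. Let $(u_k,v_k)=\mathfrak m(w_k)$. This sequence is bounded, so $(u_k)_+$ and $(v_k)_+$ tend weakly to $0$. By Lemma \ref{nehari}(2) their norms stay away from $0$, and Lemma \ref{threshold} applies to both. Hence $nb\ge\lim(\|u_k\|^2+\|v_k\|^2)\ge2S^{n/2}$, a contradiction.
\end{proof}

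\subsection{Topological set and test functions}

By Proposition \ref{improved}, the set $\{\Psi\le b,\ P\le-K_0\}$ splits into two parts, according to the sign of $s-\frac12$. We now connect these parts below the level $\frac2nS^{n/2}$, by test functions modelled on a segment of $M*M$.

\begin{pro}\label{path}
There are $b<\frac2nS^{n/2}$ and a continuous map $\Phi:(0,1)\to\{\Psi\le b\}$ with the following property. As $\theta\to0$ and as $\theta\to1$ we have $P(\Phi(\theta))\to-\infty$, while $s(\Phi(\theta))$ tends to $0$ and to $1$, respectively.
\end{pro}

\begin{proof}
The points allowed in Lemma \ref{test} form a nonempty open set. Fix two of them, $x_1\ne x_2$. For small $\delta>0$ let
$$\delta_1=\delta\min\{1,2-2\theta\},\qquad\delta_2=\delta\min\{1,2\theta\},\qquad\Phi(\theta)=(\varphi_{\delta_1,x_1},\varphi_{\delta_2,x_2}).$$
Fix $\gamma\in(1,\min\{\alpha,\beta\})$. At the points which are closer to $x_1$ than to $x_2$ we have $\varphi_{\delta_2,x_2}\le C\delta_2^{(n-2)/2}$, and symmetrically at the other points. So \eqref{powers} gives
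$$I(\Phi(\theta))\le C(\delta_1\delta_2)^{\gamma\frac{n-2}2}\le C\delta^{\gamma(n-2)}.$$
Since $\max\{\delta_1,\delta_2\}=\delta$, Lemma \ref{test} and \eqref{expand} imply
$$n\Psi(\Phi(\theta))\le2S^{n/2}-c\,\delta^{n-2}+C\delta^{\gamma(n-2)}$$
uniformly in $\theta$. We fix $\delta$ so small that the right-hand side is less than $2S^{n/2}$, and call it $nb$. As $\theta\to0$, the first component is fixed and the scale of the second one tends to $0$. The opposite happens as $\theta\to1$.
\end{proof}

It remains to deform this path. Here Theorem \ref{th:blow} replaces the Palais--Smale condition.

\begin{pro}\label{flow}
Suppose that \eqref{eq} has no solution of energy less than $2S^{n/2}$, and let $0<b<\frac2nS^{n/2}$. Then there are a continuous semiflow $(\Gamma_T)_{T\ge0}$ on $\{\Psi\le b\}$ and a constant $C_*$ such that:
\begin{enumerate}
\item $P(\Gamma_Tw)\le P(w)+C_*$ for all $w$ and all $T\ge0$;
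\item for every $K$ there is $T$ such that $P(\Gamma_Tw)\le-K$ for all $w$.
\end{enumerate}
\end{pro}

\begin{proof}
Fix $b'\in(b,\frac2nS^{n/2})$ and let $\mathcal V=\{\Psi<b'\}$, an open subset of $\T$.

\medskip
\noindent\textbf{Step 1.} We claim that there is $\tau>0$ such that, for every $K$,
\begin{equation}\label{pareto}
\inf\big\{\|d\Psi(w)+t\,dP(w)\|:\ w\in\mathcal V,\ P(w)\ge-K,\ 0\le t\le\tau\big\}>0.
\end{equation}
Suppose that \eqref{pareto} fails for some $\tau$ and $K$, along a sequence $(w_k,t_k)$. Let $(u_k,v_k)=\mathfrak m(w_k)$. Extend $P$ by the same formula to all pairs with nonzero positive parts; it is then homogeneous of degree zero in each component. By Lemma \ref{nehari}, $J'(u_k,v_k)+t_kP'(u_k,v_k)\to0$ in $H^{-1}\times H^{-1}$. The first component of this relation reads
$$Lu_k=\Big(1+\frac{t_k}{|(u_k)_+|_p^p}\Big)(u_k)_+^{p-1}-\lambda\alpha(u_k)_+^{\alpha-1}(v_k)_+^\beta-t_k\frac{(u_k)_+^{q-1}}{|(u_k)_+|_q^q}+o(1),$$
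and the second one is analogous.

Since $P(w_k)\ge-K$ and $\sigma$ is bounded above, both $|(u_k)_+|_q$ and $|(v_k)_+|_q$ stay away from $0$. By the compactness of $H^1\hookrightarrow L^q$, a weak limit $(u,v)$ has $u_+,v_+\ne0$. Passing to the limit and testing with $u_-$ and $v_-$, we find that $u,v\ge0$ and
$$Lu=\mu_1u^{p-1}-\lambda\alpha u^{\alpha-1}v^\beta-t\frac{u^{q-1}}{|u|_q^q},\qquad Lv=\mu_2v^{p-1}-\lambda\beta u^\alpha v^{\beta-1}-t\frac{v^{q-1}}{|v|_q^q}.$$
Here $0\le t\le\tau$, $1\le\mu_i\le1+\tau Y_g^{-n/2}$ and $\|u\|^2+\|v\|^2\le nb'$. The pair $\big(\mu_1^{1/(p-2)}u,\ \mu_2^{1/(p-2)}v\big)$ solves \eqref{pert} with
$$\lambda_1=\lambda\alpha+O(\tau),\qquad\lambda_2=\lambda\beta+O(\tau),\qquad0\le t_i=O(\tau),$$
and its energy is at most $nb'+O(\tau)$. These bounds do not depend on $K$.

If the claim were false, we would obtain such pairs for a sequence $\tau\to0$. By Theorem \ref{th:blow}, their $L^q$ norms would stay away from $0$. A weak limit would then be a solution of \eqref{eq} of energy at most $nb'<2S^{n/2}$, contrary to our assumption.

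\medskip
\noindent\textbf{Step 2.} For $w\in\mathcal V$ let $\nu(w)$ be the distance from the origin to the segment
$$\{\nabla\Psi(w)+t\nabla P(w):\ 0\le t\le\tau\}\subset T_w\T.$$
By Step 1, the continuous function $\nu$ is bounded away from $0$ on each set $\mathcal V\cap\{P\ge-K\}$. Consider the unit vector which points to the element of the segment closest to the origin. Its scalar product with every element of the segment is at least $\nu(w)$. A partition of unity therefore gives a locally Lipschitz tangent vector field $X$ on $\mathcal V$ such that
$$\|X\|\le1,\qquad d\Psi[X]\ge\nu/2,\qquad d(\Psi+\tau P)[X]\ge\nu/2.$$

Let $\Gamma$ be the flow of $-X$. It is defined for all positive times on $\{\Psi\le b\}$, because this set is complete and $X$ is bounded. Along an orbit, $\Psi+\tau P$ decreases and $0\le\Psi\le b$. This proves (1) with $C_*=b/\tau$.

Given $K$, let $\nu_0>0$ be a lower bound for $\nu$ on $\mathcal V\cap\{P\ge-K-C_*\}$. While an orbit stays in this set, $\Psi$ decreases at rate at least $\nu_0/2$. So every orbit leaves it before the time $T=1+2b/\nu_0$. Applying (1) from a time at which the orbit is outside the set, we get $P(\Gamma_Tw)\le-K$.
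\end{proof}

\begin{proof}[Proof of Theorem \ref{th:minmax}]
Suppose that there is no solution of energy less than $2S^{n/2}$. Take $b$ and $\Phi$ from Proposition \ref{path}, $K_0$ from Proposition \ref{improved}, and $\Gamma$ and $C_*$ from Proposition \ref{flow}. Choose $\theta_0<\theta_1$ in $(0,1)$ such that
$$P(\Phi(\theta_i))\le-K_0-C_*\quad(i=0,1),\qquad s(\Phi(\theta_0))<\tfrac12<s(\Phi(\theta_1)).$$
The orbits of these two points remain in $\{\Psi\le b,\ P\le-K_0\}$. By Proposition \ref{improved}, the sign of $s-\frac12$ is constant along each of them.

Now choose $T$ as in Proposition \ref{flow}(2), with $K=K_0$. The whole path $\Gamma_T\Phi(\theta)$, $\theta\in[\theta_0,\theta_1]$, lies in $\{\Psi\le b,\ P\le-K_0\}$. Along it, $s$ passes continuously from a value below $\frac12$ to a value above $\frac12$. This contradicts Proposition \ref{improved}. Hence a solution of energy less than $2S^{n/2}$ exists.

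Finally, take a sequence of solutions whose energies tend to the infimum over all solutions. Theorem \ref{th:blow}, with $t_1=t_2=0$, shows that a weak limit has two nonzero components. It is therefore a solution, and it attains the infimum by lower semicontinuity of the norm.
\end{proof}

\end{document}
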